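\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\fF}{{\mathfrak F}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{An elementary proof of the composition series theorem for GKZ-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Fang's theorem on the successive quotients of the filtration by faces of a GKZ-system, under a weaker simpliciality hypothesis. The same argument yields Fang's theorem on the corresponding perverse sheaves.
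\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fourier transforms of GKZ-systems}
Fix an integer $n\times N$ matrix $A$, with columns $a_1,\ldots,a_N$, and a parameter $\beta\in\C^n$. The rank of $A$ is arbitrary, and the cone $\R_{\geq0}A$ may contain lines. Write $\C[x]=\C[x_1,\ldots,x_N]$ and $\C[\p]=\C[\p_1,\ldots,\p_N]$, and let $D_A$ be the Weyl algebra of $\A^A={\rm Spec}\,\C[x]$. The toric ideal $I_A$ is the kernel of $\C[x]\to\C[\N A]$, $x_j\mapsto t^{a_j}$. For a linear form $\ell$ on $\C^n$ put $E_\ell=\sum_j\ell(a_j)\p_jx_j$. The module
$$N_A(\beta)=D_A\Big/\Big(D_AI_A+\sum_\ell D_A\big(E_\ell+\ell(\beta)\big)\Big)$$
is the Fourier transform of the hypergeometric system of Gelfand, Kapranov and Zelevinsky \cite{GKZ}, so the two have the same lattice of submodules.

The faces of the cone define a filtration of $N_A(\beta)$. It originates in the work of Batyrev \cite{B} and Stienstra \cite{S} on hypersurfaces in tori, and Adolphson \cite{A} proposed that its successive quotients are semisimple. Fang \cite[Theorem 1.4]{F} proved this under hypotheses of simpliciality, normality and nonresonance, and showed that it fails in general. For normal pointed $A$ and $\beta=0$, Reichelt and Walther \cite{RW} compared the filtration with the weight filtration, using mixed Hodge modules.

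Fang's proof uses Euler--Koszul complexes and their higher homology, the comparison theorem of Schulze and Walther \cite{SW}, and an analysis of several sets of resonant parameters. It also uses exactness and faithfulness of certain direct images, which are imported from perverse sheaves by the Riemann--Hilbert correspondence. The proof below needs none of these. It works with one presentation of $N_A(\beta)$ by generators and relations. When suitable $\p_j$ are set to zero, the relations become homogeneous for a grading by sets of facets, and the filtration can be read off. A short lemma on the Weyl algebra shows that nothing has been lost.

Several ingredients come from earlier work. The presentation is that of Adolphson and Sperber \cite[\S2]{AS}, and it also underlies the better behaved GKZ-systems of \cite{BH,M}. The proof of Proposition \ref{sat}(1) is the facet-by-facet argument of \cite[Lemma 2.6]{AS}; see \cite{SW,Fu} for related comparisons. Lemma \ref{ass} is an elementwise form of the quasi-degree criterion of \cite{MMW}. The idea of localizing along a face and keeping one column on each remaining ray is Fang's \cite[\S4.2]{F}. What we add is the direct argument of Proposition \ref{inter} and Lemma \ref{weyl}, and a formulation which covers $N_A(\beta)$ and the perverse sheaves at once.

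\subsection{Faces and standard facts on $D$-modules}\label{facts}
A \emph{face} $F$ of $A$ is the family of columns lying on a face of $\R_{\geq0}A$. Its rank is $d_F$ and its codimension is $d_A-d_F$. Let $\fF_i(A)$ be the set of faces of codimension $i$; those of codimension one are the \emph{facets}. For a facet $H$, let $\ell_H$ be the linear form on $\C A$ with $\ell_H(H)=0$, $\ell_H(A)\subset\N$ and $\ell_H(\Z A)=\Z$.

Notation introduced for $A$ applies to any face $F$. We have the torus $T_F={\rm Spec}\,\C[\Z F]$, its closure $X_F={\rm Spec}\,\C[\N F]$ in $\A^F$, and the immersions
$$j_F\colon T_F\to\A^F,\qquad i_{F,A}\colon\A^F\to\A^A,\qquad j_{F,A}=i_{F,A}\circ j_F.$$
Put $x_F=\prod_{a_j\in F}x_j$, and let $P_F\subset\C[x]$ be the ideal of $X_F$. For the grading $\deg x_j=a_j$, the $P_F$ are exactly the graded primes containing $I_A$. Let $Z_i$ be the union of the $X_F$ with $d_A-d_F>i$. For $\beta\in\C F$, let $\sO_{T_F}^\beta$ be the connection $\sO_{T_F}t^{-\beta}$.

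We use the following textbook facts \cite[\S\S1.5, 1.6, 3.4, 6.1]{HTT}.
\begin{itemize}
\item[(a)] The functor $(i_{F,A})_+M=\C[\p_j:a_j\notin F]\otimes_\C M$ is an equivalence from $D_F$-modules to $D_A$-modules supported on $\A^F$.
\item[(b)] The module $(j_{F,A})_+\sO_{T_F}^\beta$ is regular holonomic. Subquotients and extensions of regular holonomic modules are regular holonomic.
\item[(c)] The minimal extension $(j_F)_{!+}\sO_{T_F}^\beta$ is the smallest submodule of $(j_F)_+\sO_{T_F}^\beta$ with quotient supported on $X_F\setminus T_F$. It is irreducible, and $(i_{F,A})_+$ takes it to $(j_{F,A})_{!+}\sO_{T_F}^\beta$.
\end{itemize}

\subsection{The filtration by faces}
If $\beta\notin\C A$, then some $E_\ell+\ell(\beta)$ is a nonzero constant and $N_A(\beta)=0$. We therefore take $\beta\in\C A$.

\begin{defn}
Let $W_i(A,\beta)\subset N_A(\beta)$ be the submodule generated by the monomials $x^v$ such that $Av$ lies in no $\N F$ with $d_A-d_F>i$. Thus $W_{-1}(A,\beta)=0$ and $W_{d_A}(A,\beta)=N_A(\beta)$.
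\end{defn}

\begin{defn}
The matrix $A$ is \emph{normal} if $\N A=\Z A\cap\R_{\geq0}A$. Call a facet $H$ \emph{resonant} if $\ell_H(\beta)\in\Z$. The parameter $\beta$ is \emph{weakly $A$-nonresonant} if $\ell_H(\beta)=0$ for all resonant $H$. The matrix $A$ is \emph{simplicial relative to $\beta$} if, for every $k$, any $k$ distinct resonant facets meet in codimension $k$.
\end{defn}

Our main purpose is to reprove the following result.

\begin{thm}[{\cite[Theorem 1.4]{F}}]\label{main}
Let $0\leq i\leq d_A$.

(1) There is a canonical surjection of regular holonomic $D_A$-modules
$$W_i(A,\beta)/W_{i-1}(A,\beta)\to\bigoplus_{F\in\fF_i(A),\ \beta\in\C F}(i_{F,A})_+W_0(F,\beta).$$

(2) It is bijective when $A$ is simplicial relative to $\beta$.

(3) For a normal face $F$ such that $\beta$ lies in $\C F$ and is weakly $F$-nonresonant, $W_0(F,\beta)$ is the irreducible module $(j_F)_{!+}\sO_{T_F}^\beta$.

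(4) Let $A$ be simplicial relative to $\beta$, let $\beta$ be weakly $A$-nonresonant, and let every $F\in\fF_i(A)$ with $\beta\in\C F$ be normal. Then $W_i(A,\beta)/W_{i-1}(A,\beta)$ is isomorphic to the semisimple module
$$\bigoplus_{F\in\fF_i(A),\ \beta\in\C F}(j_{F,A})_{!+}\sO_{T_F}^\beta.$$
\end{thm}

\begin{rem}\label{weak}
We use simpliciality only through the following condition:
\begin{equation}\label{S}
\text{every face $G$ with $\beta\in\Z A+\C G$ lies in exactly $d_A-d_G$ facets.}\tag{S}
\end{equation}
It holds if $A$ is simplicial relative to $\beta$, because the facets containing such a $G$ are resonant and their intersection is $G$. It is strictly weaker. For the columns $(1,0,0)$, $(1,1,0)$, $(1,0,1)$, $(1,1,1)$ and $\beta=(0,0,\frac12)$, the resonant facets are two opposite ones. They meet in codimension three, but \eqref{S} holds.
\end{rem}

\subsection{The filtration on perverse sheaves}
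For $\alpha\in\C F$, let $\sL_F^\alpha$ be the local system on $T_F$ such that $\sL_F^\alpha[d_F]$ is the de Rham complex of $\sO_{T_F}^\alpha$. This identifies $\C F/\Z F$ with the set of isomorphism classes of rank one local systems on $T_F$. Those which pull back to $\sL_A^\beta$ along $T_A\to T_F$ correspond to the finite set
$$\Sigma_F(\beta)=\big((\beta+\Z A)\cap\C F\big)/\Z F.$$
A facet $H$ has $\Sigma_H(\beta)\neq\emptyset$ exactly when it is resonant. So simpliciality relative to $\sL_A^\beta$, in the sense of \cite{F}, is simpliciality relative to $\beta$.

Restrict the perverse sheaf $R(j_A)_*\sL_A^\beta[d_A]$ to the complement of $Z_i$, and let $\sW_i$ be the intermediate extension of this restriction. Equivalently, $\sW_i$ is the smallest perverse subsheaf with quotient supported on $Z_i$. All these sheaves are supported on $X_A$.

\begin{thm}[{\cite[Theorem 1.7]{F}}]\label{perv}
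For $0\leq i\leq d_A$ there is a canonical epimorphism
$$\sW_i/\sW_{i-1}\to\bigoplus_{F\in\fF_i(A)}\ \bigoplus_{\alpha\in\Sigma_F(\beta)}(j_{F,A})_{!*}\big(\sL_F^\alpha[d_F]\big).$$
It is an isomorphism if \eqref{S} holds, in particular if $A$ is simplicial relative to $\beta$.
\end{thm}

In \cite{F} this has a separate topological proof. Here it follows from the same three propositions as Theorem \ref{main}, and the Riemann--Hilbert correspondence serves only to translate its statement.

Section 2 contains the presentation and the lemmas. Theorem \ref{main} is proved in Section 3 and Theorem \ref{perv} in Section 4.

\section{Generators and relations for GKZ-systems}
In \S2.1 we present $N_A(\beta)$ as a $\C[\p]$-module. In \S2.2 we draw three consequences from the existence of associated primes.

\subsection{Modules attached to stable sets}
Call $\Omega\subset\R A$ \emph{stable} if $\Omega+\N A\subset\Omega$. Only subsets of $\Z A$ are needed for Theorem \ref{main}. The vector space $\C[\Omega]$ with basis $t^b$, $b\in\Omega$, is a $\C[x]$-module by $x_jt^b=t^{b+a_j}$. Put
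$$V(\Omega)=D_A\otimes_{\C[x]}\C[\Omega]=\bigoplus_{b\in\Omega}\C[\p]\,t^b,\qquad
\nabla_\ell(Qt^b)=Q\big(E_\ell-\ell(b-\beta)\big)t^b\quad(Q\in D_A).$$
Since $[E_\ell,x_j]=\ell(a_j)x_j$, the $\nabla_\ell$ are well defined. They are commuting $D_A$-linear endomorphisms of $V(\Omega)$.

\begin{defn}
For $\Omega$ stable and $\beta\in\C^n$, let $N_A(\Omega,\beta)=V(\Omega)/\sum_\ell\nabla_\ell V(\Omega)$, and let $[b]$ be the class of $t^b$.
\end{defn}

Thus $x_j[b]=[b+a_j]$, and as a $\C[\p]$-module $N_A(\Omega,\beta)$ has generators $[b]$, $b\in\Omega$, and defining relations
\begin{equation}\label{rel}
\sum_j\ell(a_j)\,\p_j[b+a_j]=\ell(b-\beta)\,[b].
\end{equation}
The module is zero if $\beta\notin\C A$. If $\beta\in\C A$, only the restriction of $\ell$ to $\C A$ matters. Translating $\Omega$ and $\beta$ by the same vector of $\R A$ gives an isomorphic module. The word \emph{span} will mean $\C[\p]$-span when applied to the $[b]$. The span of the $[b]$ with $b$ in a stable subset of $\Omega$ is a $D_A$-submodule.

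\begin{lem}\label{ident}
For $\beta\in\C A$ we have $N_A(\beta)=N_A(\N A,\beta)$ and
$$N_A(\beta)[x_A^{-1}]=N_A(\Z A,\beta)=(j_A)_+\sO_{T_A}^\beta.$$
\end{lem}

\begin{proof}
The module $V(\N A)=D_A/D_AI_A$ is generated by $t^0$, and $\nabla_\ell t^0=(E_\ell+\ell(\beta))t^0$. This gives the first equality. The second follows from $V(\N A)[x_A^{-1}]=V(\Z A)$.

Trivialize the canonical bundles of $\A^A$ and $T_A$ by $dx_1\cdots dx_N$ and by an invariant form. The transfer module $D_{\A^A\leftarrow T_A}$ is then $V(\Z A)$, and the invariant vector field $\theta_\ell\colon t^b\mapsto\ell(b)t^b$ acts on its right by $Qt^b\mapsto Q(E_\ell-\ell(b))t^b$. As $j_A$ is an affine immersion, the direct image is the tensor product of this module with $\sO_{T_A}^\beta=D_{T_A}/\sum_\ell D_{T_A}(\theta_\ell+\ell(\beta))$. That product is $N_A(\Z A,\beta)$.
\end{proof}

\subsection{Associated primes}
Grade $N_A(\Omega,\beta)$ by $\deg(\p^u[b])=b-Au\in\Omega+\Z A$. By \eqref{rel}, $E_\ell$ acts in degree $c$ as the scalar $\ell(c-\beta)$. Hence every $D_A$-submodule is graded. Note also that an ideal of $\C[x]$ which kills an element $m$ acts locally nilpotently on $D_Am$. In particular $I_A$ acts locally nilpotently on $N_A(\Omega,\beta)$.

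\begin{lem}\label{ass}
Let $m_0\neq0$ be a homogeneous element of a subquotient of the $D_A$-module $N_A(\Omega,\beta)$. Then some homogeneous $m\in\C[x]m_0$ has annihilator $P_G$ in $\C[x]$, for some face $G$. Any such $m$ satisfies $\deg m-\beta\in\C G$.
\end{lem}

\begin{proof}
An associated prime of the graded module $\C[x]m_0$ is graded and is the annihilator of a homogeneous element $m$. It contains $I_A$, so it is some $P_G$. If $\ell(G)=0$, then
$$\ell(\deg m-\beta)\,m=E_\ell m=\sum_{a_j\notin G}\ell(a_j)\p_jx_jm=0.\qedhere$$
\end{proof}

The next fact is well known (compare \cite{H}). We include a proof for completeness.

\begin{lem}\label{reg}
The module $N_A(\beta)$ is regular holonomic.
\end{lem}

\begin{proof}
Since $N_A(\beta)$ is Noetherian, by (b) it suffices to find a nonzero regular holonomic submodule in each nonzero quotient $M$. Choose a homogeneous $m\in M$ with annihilator $P_G$, with the face $G$ as small as possible. Then $x_G$ is injective on $D_Am$. Indeed, a nonzero homogeneous element of its kernel is killed by $x_G$ and by a power of $P_G$, so Lemma \ref{ass} would give a smaller face.

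Put $\gamma=\beta-\deg m\in\C G$. The element $m$ is killed by $P_G$ and by all $E_\ell+\ell(\gamma)$, so $D_Am$ is a quotient of $(i_{G,A})_+N_G(\gamma)$. By Lemma \ref{ident}, $(D_Am)[x_G^{-1}]$ is a quotient of $(j_{G,A})_+\sO_{T_G}^\gamma$. Its submodule $D_Am$ is regular holonomic by (b).
\end{proof}

\begin{lem}\label{weyl}
Let $R$ be a commutative Noetherian $\C$-algebra and $M$ a module over the Weyl algebra $R\langle x_1,\ldots,x_r,\p_1,\ldots,\p_r\rangle$. Suppose that for each $j$ some monic polynomial $p_j\in R[x_j]$ acts locally nilpotently on $M$. Then every $R[x_1,\ldots,x_r]$-submodule $K$ contained in $\p_1M+\cdots+\p_rM$ is zero.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. The induction hypothesis, applied to $M/\p_rM$, gives $K\subset\p_rM$. If $K\neq0$, choose $m=\p_rm'\in K$ with prime annihilator in $R[x_1,\ldots,x_r]$. Let $J$ be the annihilator of $m'$ in this ring. For $q\in J$ and $q'=\p q/\p x_r$ we have
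$$0=\p_r(qm')=q'm'+qm.$$
Multiplying by $q$ gives $q^2m=0$. Hence $qm=0$ by primality, and so $q'm'=0$. Thus $J$ is stable under $\p/\p x_r$. It contains a power of $p_r$, hence a nonzero integer. So $m'=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}
We construct the surjection in \S3.1, show that it is injective in \S3.2, and identify the minimal extension in \S3.3. Throughout, $\beta\in\C A$, the set $\Omega\subset\R_{\geq0}A$ is stable, and $\sN=N_A(\Omega,\beta)$. For Theorem \ref{main} the reader may take $\Omega=\N A$.

\subsection{The canonical surjection}
For $b\in\R_{\geq0}A$, let $\codim b$ be the codimension of the smallest face of the cone containing $b$. For a face $F$, put $\Omega_F=\Omega\cap\R_{\geq0}F$. Define
$$W_i=W_i^A(\Omega,\beta)={\rm span}\{[b]:b\in\Omega,\ \codim b\leq i\},\qquad K_F={\rm span}\{[b]:b\in\Omega\setminus\Omega_F\}.$$
Both index sets are stable, so these are $D_A$-submodules of $\sN$. If $\Omega=\N A$, then $\Omega_F=\N F$ and $W_i=W_i(A,\beta)$.

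\begin{prop}\label{surj}
The projections $\sN\to\sN/K_F$ induce a surjection
\begin{equation}\label{can}
W_i/W_{i-1}\to\bigoplus_{F\in\fF_i(A),\ \beta\in\C F}(i_{F,A})_+W_0^F(\Omega_F,\beta).
\end{equation}
\end{prop}

\begin{proof}
Setting $[b]=0$ for $b\notin\Omega_F$ turns \eqref{rel} into the relations for $F$ and $\Omega_F$. So $\sN/K_F=(i_{F,A})_+N_F(\Omega_F,\beta)$, which is zero unless $\beta\in\C F$. Consider $\sN\to\bigoplus_{F\in\fF_i(A)}\sN/K_F$. If $\codim b<i$, then $[b]$ maps to zero. If $\codim b=i$, then $b$ lies on $\R_{\geq0}F$ for exactly one $F\in\fF_i(A)$, and is in its relative interior. So $[b]$ maps to $[b]$ in that summand and to zero in the others. These images span the right side of \eqref{can}.
\end{proof}

\subsection{Injectivity}

\begin{prop}\label{inter}
Suppose that every face $G$ with $\beta\in\Omega+\Z A+\C G$ lies in exactly $d_A-d_G$ facets. Then $W_{i-1}=\bigcap_{F\in\fF_i(A)}K_F$. In particular, \eqref{can} is bijective.
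\end{prop}

\begin{proof}
The intersection $K=\bigcap_{F\in\fF_i(A)}K_F$ contains $W_{i-1}$. Suppose that it is larger. Lemma \ref{ass} gives a face $G$ with $\beta\in\Omega+\Z A+\C G$ and
\begin{equation}\label{nonzero}
(K/W_{i-1})[x_G^{-1}]\neq0.
\end{equation}
Let $H_1,\ldots,H_k$ be the facets containing $G$, and put $\ell_s=\ell_{H_s}$. As $k=d_A-d_G$, the $\ell_s$ are coordinates on $\R A/\R G$, in which the image of the cone is the positive orthant. So the faces containing $G$ are the $H_\tau=\bigcap_{s\in\tau}H_s$ for $\tau\subset\{1,\ldots,k\}$, and $H_\tau$ has codimension $|\tau|$. Each ray of the orthant is generated by the image of a column. After renumbering, we may assume for $s,s'\leq k$ that $\ell_s(a_s)>0$, and that $\ell_s(a_{s'})=0$ if $s'\neq s$. Put
$$B=G\cup\{a_1,\ldots,a_k\},\qquad\overline\sN=\sN\Big/\sum_{a_j\notin B}\p_j\sN.$$

\underline{Step (i).} We decompose the $\C[\p]$-module $\overline\sN$.

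Every linear form on $\C A$ is a combination of $\ell_1,\ldots,\ell_k$ and a form vanishing on $a_1,\ldots,a_k$. By \eqref{rel}, the defining relations of $\overline\sN$ over $\C[\p_j:a_j\in B]$ are therefore
\begin{align}
\ell_s(a_s)\,\p_s[b+a_s]&=\ell_s(b-\beta)\,[b]&&(1\leq s\leq k),\label{r1}\\
\sum_{a_j\in G}\ell(a_j)\,\p_j[b+a_j]&=\ell(b-\beta)\,[b]&&(\ell(a_1)=\cdots=\ell(a_k)=0).\label{r2}
\end{align}
Define the \emph{type} of $[b]$ to be
$$z(b)=\{s:\ell_s(b)=\ell_s(\beta)=0\}.$$
All generators in \eqref{r2} have the same type. So do the two generators in \eqref{r1}, unless $s\in z(b)$, and then the right side is zero. Hence $\overline\sN=\bigoplus_\sigma\overline\sN_\sigma$, where $\overline\sN_\sigma$ is spanned by the generators of type $\sigma$.

\underline{Step (ii).} The image of $K$ in $\overline\sN$ lies in the span of those $[b]$ for which fewer than $i$ of the numbers $\ell_s(b)$ vanish.

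If $|\sigma|\geq i$, choose $\tau\subset\sigma$ with $|\tau|=i$. Then $K\subset K_{H_\tau}$. Each generator $[b]$ of $K_{H_\tau}$ has $\ell_s(b)>0$ for some $s\in\tau$, so its type is not $\sigma$. Thus the image of $K$ lies in $\bigoplus_{|\sigma|<i}\overline\sN_\sigma$. Now let $|z(b)|<i$. If $\ell_s(b)=0\neq\ell_s(\beta)$, then \eqref{r1} expresses $[b]$ as a multiple of $[b+a_s]$, which has the same type. Doing this once for each such $s$, we reach a generator $[b']$ with $\ell_s(b')=0$ only for $s\in z(b)$.

\underline{Step (iii).} We contradict \eqref{nonzero}.

Let $M=(\sN/W_{i-1})[x_G^{-1}]$, and let $[b]$ be as in the statement of Step (ii). The smallest face whose cone contains $b+\sum_{a_j\in G}a_j$ is $H_\tau$ with $\tau=\{s:\ell_s(b)=0\}$. Since $|\tau|<i$, we have $x_G[b]\in W_{i-1}$, so $[b]$ vanishes in $M$. As $x_G$ commutes with $\p_j$ for $a_j\notin B$, Step (ii) gives
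$$(K/W_{i-1})[x_G^{-1}]\subset\sum_{a_j\notin B}\p_jM.$$

Put $R=\C[x_j:a_j\in B][x_G^{-1}]$. Each column $a_j$ lies in $\sum_{s\leq k}\Q_{\geq0}a_s+\Q G$. So for $a_j\notin B$ there are $e\geq1$ and a monomial $\mu\in R$ with $x_j^e-\mu\in I_A[x_G^{-1}]$, and this monic polynomial acts locally nilpotently on $M$. Lemma \ref{weyl}, applied to the variables outside $B$, gives $(K/W_{i-1})[x_G^{-1}]=0$.
\end{proof}

\subsection{Minimal extensions}

\begin{prop}\label{sat}
Let $\Omega=\Lambda\cap\R_{\geq0}A$, where $\Lambda$ is a coset of $\Z A$ in $\R A$. Suppose that $\ell_H(\beta)\notin\ell_H(\Lambda)\setminus\{0\}$ for every facet $H$.

(1) The natural map $\sN\to N_A(\Lambda,\beta)$ is bijective.

(2) $W_i$ is the smallest submodule of $\sN$ with quotient supported on $Z_i$.
\end{prop}

\begin{proof}
(1) We pass from $\Lambda$ to $\Omega$ by imposing the inequalities $\ell_H\geq0$ one at a time. So it suffices to compare a stable set $\Omega'\subset\Lambda$ with $\Omega''=\{b\in\Omega':\ell_H(b)\geq0\}$. The quotient $V(\Omega')/V(\Omega'')$ is free over $\C[\p]$ on the $t^b$ with $b\in\Omega'$ and $\ell_H(b)<0$, and
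$$\nabla_{\ell_H}t^b=\ell_H(\beta-b)\,t^b+\sum_{a_j\notin H}\ell_H(a_j)\,\p_jt^{b+a_j}.$$
The first coefficient is nonzero by hypothesis, and the other terms raise $\ell_H$ by at least one. So $\nabla_{\ell_H}$ is triangular with invertible diagonal, hence bijective, on this quotient. By the snake lemma, it has the same cokernel on $V(\Omega'')$ as on $V(\Omega')$. All the $\nabla_\ell$ act on this cokernel, and dividing by their images gives $N_A(\Omega'',\beta)=N_A(\Omega',\beta)$.

(2) The set $Z_i$ is cut out by $I_A$ and the monomials $x^v$ with $\codim Av\leq i$. These send every $[b]$ into $W_i$, so $\sN/W_i$ is supported on $Z_i$.

Conversely, let $\sN/L$ be supported on $Z_i$, and suppose that $[b]\notin L$. Lemma \ref{ass} gives $c\in b+\N A$ and a face $G$ such that $[c]$ has annihilator $P_G$ in $\sN/L$ and $c-\beta\in\C G$. Then $X_G\subset Z_i$, so $d_A-d_G>i$. For each facet $H\supset G$ we have $\ell_H(\beta)=\ell_H(c)$, and the hypothesis forces this number to be zero. Since $0\leq\ell_H(b)\leq\ell_H(c)$, it follows that $b\in\R_{\geq0}G$, so $\codim b>i$. Hence $W_i\subset L$.
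\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Omega=\N A$. Part (1) follows from Proposition \ref{surj} and Lemma \ref{reg}. Part (2) follows from Proposition \ref{inter} and Remark \ref{weak}.

For (3), apply Proposition \ref{sat} to the matrix $F$, with $\Lambda=\Z F$ and $i=0$. Normality says that $\Lambda\cap\R_{\geq0}F=\N F$, and the hypothesis on $\beta$ is weak $F$-nonresonance. By Lemma \ref{ident} and (c), we get $W_0(F,\beta)=(j_F)_{!+}\sO_{T_F}^\beta$.

Part (4) follows from (2) and (3) once we know that $\beta$ is weakly $F$-nonresonant whenever $\beta\in\C F$. Given a facet $G$ of $F$, choose a facet $H$ of $A$ containing $G$ but not $F$. Then $\ell_H|_{\C F}$ is a positive integer multiple of $\ell_G$. If $\ell_G(\beta)$ were a nonzero integer, then $\ell_H(\beta)$ would be one too.
\end{proof}

\section{Proof of Theorem \ref{perv}}
We apply the three propositions of Section 3 to a translated lattice.

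\begin{proof}[Proof of Theorem \ref{perv}]
Put
$$\Lambda=\Z A-{\rm Re}\,\beta,\qquad\gamma=\beta-{\rm Re}\,\beta,\qquad\Omega=\Lambda\cap\R_{\geq0}A.$$
These depend only on $\beta$ modulo $\Z A$. The parameter $\gamma$ is purely imaginary, so the hypothesis of Proposition \ref{sat} holds automatically. Hence
$$N_A(\Omega,\gamma)=N_A(\Lambda,\gamma)\simeq N_A(\Z A,\beta)=(j_A)_+\sO_{T_A}^\beta,$$
and $W_i^A(\Omega,\gamma)$ is the smallest submodule with quotient supported on $Z_i$. The Riemann--Hilbert correspondence \cite[\S\S7.1, 7.2]{HTT} is an equivalence from regular holonomic modules to perverse sheaves which respects supports and direct images. It therefore takes $W_i^A(\Omega,\gamma)$ to $\sW_i$, and $(j_{F,A})_{!+}\sO_{T_F}^\alpha$ to $(j_{F,A})_{!*}(\sL_F^\alpha[d_F])$.

Let $F$ be a face. If $\gamma\notin\C F$, then $\Sigma_F(\beta)$ is empty. If $\gamma\in\C F$, then $\lambda\mapsto\gamma-\lambda$ identifies the set of cosets $\lambda+\Z F$ in $\Lambda\cap\R F$ with $\Sigma_F(\beta)$. These cosets partition $\Omega_F$ into subsets stable for $F$, so $N_F(\Omega_F,\gamma)$ and $W_0^F(\Omega_F,\gamma)$ split into corresponding direct sums. Applying Proposition \ref{sat} to $F$ and each coset, and then Lemma \ref{ident} and (c), we obtain
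$$W_0^F(\Omega_F,\gamma)\simeq\bigoplus_{\alpha\in\Sigma_F(\beta)}(j_F)_{!+}\sO_{T_F}^\alpha.$$
Thus \eqref{can} gives the required epimorphism. Finally, $\gamma\in\Omega+\Z A+\C G$ implies $\beta\in\Z A+\C G$. So under \eqref{S} the epimorphism is an isomorphism by Proposition \ref{inter}.
\end{proof}

\begin{thebibliography}{MMW}

\bibitem[A]{A} A. Adolphson, \emph{Composition series for $M_A(\beta)$}, preliminary report, as cited in \cite{F}.

\bibitem[AS]{AS} A. Adolphson and S. Sperber, \emph{$A$-hypergeometric systems that come from geometry}, Proc. Amer. Math. Soc. 140 (2012), 2033--2042; arXiv:1007.4030.

\bibitem[B]{B} V. V. Batyrev, \emph{Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J. 69 (1993), 349--409.

\bibitem[BH]{BH} L. A. Borisov and R. P. Horja, \emph{On the better behaved version of the GKZ hypergeometric system}, arXiv:1011.5720.

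\bibitem[F]{F} J. Fang, \emph{Composition series for GKZ-systems}, Trans. Amer. Math. Soc. 373 (2020), 3445--3481. Numbering follows arXiv:1805.05604.

\bibitem[Fu]{Fu} L. Fu, \emph{The stable GKZ hypergeometric $\mathcal D$-module}, arXiv:2602.16941.

\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Generalized Euler integrals and $A$-hypergeometric functions}, Adv. Math. 84 (1990), 255--271.

\bibitem[H]{H} R. Hotta, \emph{Equivariant $D$-modules}, arXiv:math/9805021.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progress in Mathematics 236, Birkh\"auser, 2008.

\bibitem[MMW]{MMW} L. F. Matusevich, E. Miller and U. Walther, \emph{Homological methods for hypergeometric families}, J. Amer. Math. Soc. 18 (2005), 919--941.

\bibitem[M]{M} T. Mochizuki, \emph{Twistor property of GKZ-hypergeometric systems}, arXiv:1501.04146.

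\bibitem[RW]{RW} T. Reichelt and U. Walther, \emph{Weight filtrations on GKZ-systems}, arXiv:1809.04247.

\bibitem[SW]{SW} M. Schulze and U. Walther, \emph{Hypergeometric $D$-modules and twisted Gau\ss--Manin systems}, J. Algebra 322 (2009), 3392--3409.

\bibitem[S]{S} J. Stienstra, \emph{Resonant hypergeometric systems and mirror symmetry}, in: Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 412--452.

\end{thebibliography}

\end{document}
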